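\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\V}{\bar{\mathcal{V}}_T}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Uniqueness and non-uniqueness for fractional backward stochastic differential equations and variational inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B^H$ be a fractional Brownian motion and $\eta(t)=\eta(0)+\int_0^t\sigma(s)\delta B^H(s)$. We consider the backward stochastic variational inequality
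\[
\begin{cases}
-dY(t)+\partial\varphi(Y(t))dt\ni f(t,\eta(t),Y(t),Z(t))dt-Z(t)\delta B^H(t),\quad t\in[0,T],\\
Y(T)=g(\eta(T)).
\end{cases}
\]
For every $H\in(0,1)$ and Borel data, with $f$ Lipschitz in $(y,z)$, we prove that there is exactly one solution for which $Y(t)$ is a function of $\eta(t)$. The paths of $Y$ are continuous if $g$ is. We then show that the condition on $Y$ can be removed only when $H=1/2$. For every $H\neq1/2$, the equation with $\varphi=0$, $g=0$ and $f=y\cos(x-\eta(0))$ has a nonzero bounded adapted solution. For $H>1/2$, uniqueness among adapted solutions also fails for every convex, non-affine, Lipschitz generator $f(z)$ and every Lipschitz $g$.
\end{abstract}

\section{Introduction}

A backward stochastic differential equation (BSDE) driven by a Brownian motion, with a Lipschitz generator, has exactly one square integrable adapted solution. This is the theorem of Pardoux and Peng \cite{PP}. Pardoux and R\u{a}\c{s}canu \cite{PR} extended it to backward stochastic variational inequalities (BSVIs), which contain the subdifferential of a convex function.

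For a fractional Brownian motion (fBm) $B^H$, the nonlinear theory begins with Hu and Peng \cite{HP}. Maticiuc and Nie \cite{MN} developed it for the divergence integral and introduced the fractional BSVI
\begin{equation}\label{bsvi}
\begin{cases}
-dY(t)+\partial\varphi(Y(t))dt\ni f(t,\eta(t),Y(t),Z(t))dt-Z(t)\delta B^H(t),\quad t\in[0,T],\\
Y(T)=\xi=g(\eta(T)).
\end{cases}
\end{equation}
They assume $H>1/2$ and differentiable data of polynomial growth. For $\varphi=0$ they construct a solution and prove that it is unique in a class $\mathcal S_f$ defined by two identities of It\^o type. For general $\varphi$ they prove existence on $(0,T]$. They also remark that it is unclear whether $Y$ has continuous paths.

Existence and uniqueness for fractional BSVIs with $H>1/2$ were later studied by Borkowski and Ja\'nczak-Borkowska \cite{BJ16,BJ18}. For BSDEs, Bender \cite{B} reached every $H\in(0,1)$ by transferring the problem to a Brownian equation; see also Fan and Wu \cite{FW}. All the uniqueness theorems for nonlinear equations known to us compare solutions for which $Y(t)$ and $Z(t)$ are functions of $\eta(t)$. The closest work on general adapted solutions is that of Bender and Viitasaari \cite{BV}. For linear equations with deterministic coefficients they obtain a representation formula for $Y$, hence uniqueness. They deduce that some square integrable terminal values admit no solution when $H\ne1/2$.

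Our first result, Theorem \ref{main}, gives existence and uniqueness for \eqref{bsvi} for all $H\in(0,1)$, with Borel data and vector-valued $Y$. For uniqueness we ask only that $Y(t)$ be a function of $\eta(t)$ for almost every $t$. The corresponding structure of $Z$ and of the multivalued term is a conclusion, and the class $\mathcal S_f$ is not needed. The equation holds up to $t=0$, and the question on path continuity has a positive answer.

One would like to go further and prove, as in \cite{PP,PR}, uniqueness among \emph{all} adapted solutions. Our main result is that this is false for every $H\neq1/2$. By Theorem \ref{cos}, the equation
\[
Y(t)=\int_t^TY(s)\cos B^H(s)\,ds-\int_t^TZ(s)\delta B^H(s),\qquad t\in[0,T],
\]
has an adapted solution with $Y(0)=1$, for which $Y$, $Z$ and their Malliavin derivatives of each order are bounded. It is a function of $B^H(t)$ outside an arbitrarily short time interval, so the hypothesis of Theorem \ref{main} cannot be dropped on any interval. For $H>1/2$, Theorem \ref{convex} shows that the failure is widespread: it occurs for every convex Lipschitz generator $f(z)$ that is not affine.

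In the first construction the solution passes through higher and higher frequencies, an idea that goes back to the counterexamples to unique continuation of Pli\'s \cite{Pl} and Miller \cite{Mi}. Here the equation is fixed, and we choose instead a direction in the Gaussian space. The second construction uses the Girsanov transformation method for Skorohod equations \cite{Bu,JM}. The existence proof follows the penalization scheme of \cite{PR,MN}.

Section 2 describes the stochastic integral. Section 3 contains the assumptions, an energy identity and the solution of a linear equation. Sections 4 and 5 treat BSDEs and BSVIs, and Section 6 contains the two non-uniqueness theorems. Path continuity is proved in the Appendix.

\section{Preliminaries: fractional stochastic calculus}

We refer to \cite{J,N} for the standard facts used below. Let $H\in(0,1)$, and let $B^H$ be the coordinate process on the canonical space of the fBm on $[0,T]$, with its completed natural filtration. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $a\asymp b$ when $a/b$ lies between two positive constants. Let $\HH$ be the completion of the step functions under
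\[
\langle\one_{[0,t]},\one_{[0,s]}\rangle_T=\tfrac12\big(t^{2H}+s^{2H}-|t-s|^{2H}\big),
\]
with norm $\|\cdot\|_T$, and let $B^H(h)$ be the Wiener integral of $h\in\HH$. For $H>1/2$ we have $\langle k,l\rangle_T=\iint\phi(s-r)k(s)l(r)\,ds\,dr$, where $\phi(x)=H(2H-1)|x|^{2H-2}$.

For a function $k$ put $k_{[t]}=k\one_{[0,t]}$. We call $k$ \emph{admissible} if it is continuous and, when $H<1/2$, of class $C^1$. For $k\in C^1$,
\begin{equation}\label{parts}
B^H(k_{[t]})=k(0)B^H(t)+\int_0^tk'(r)\big(B^H(t)-B^H(r)\big)dr .
\end{equation}
Set $\hat k(t)=\int_0^t\phi(t-r)k(r)dr$ if $H>1/2$, and $\hat k=k/2$ if $H=1/2$. For $k\in C^1$, integration by parts gives
\begin{equation}\label{hat}
\hat k(t)=Hk(0)t^{2H-1}+H\int_0^t(t-r)^{2H-1}k'(r)dr,
\end{equation}
and we take \eqref{hat} as the definition when $H<1/2$. For admissible $k,l$ and $t>0$,
\begin{equation}\label{der}
\frac{d}{dt}\langle k_{[t]},l_{[t]}\rangle_T=k(t)\hat l(t)+l(t)\hat k(t).
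\end{equation}
This is immediate for $H\ge1/2$. For $H<1/2$, let $dk$ be the measure $k'(r)dr$ plus an atom $k(0)$ at $0$. By \eqref{parts},
\[
2\langle k_{[t]},l_{[t]}\rangle_T=l(t)\int_{[0,t]}(t-r)^{2H}dk(r)+k(t)\int_{[0,t]}(t-r)^{2H}dl(r)-\iint_{[0,t]^2}|r-s|^{2H}dk(r)dl(s),
\]
and differentiation gives \eqref{der}.

The space $\TT=C_c^\infty(0,T)$ is dense in $\HH$. For $h\in\TT$, the function
\[
\Phi h(t):=\frac{d}{dt}\langle\one_{[0,t]},h\rangle_T=H\int_0^Th'(r)|t-r|^{2H-1}\operatorname{sgn}(t-r)\,dr
\]
is continuous on $[0,T]$. Moreover, $\langle k_{[t]},h\rangle_T=\int_0^tk\,\Phi h\,ds$ for admissible $k$, and also for bounded Borel $k$ if $H>1/2$.

Put $\W(h)=\exp(B^H(h)-\frac12\|h\|_T^2)$. The $S$-transform of $G\in L^2(\Omega)$ is $SG(h)=\E[G\,\W(h)]$. It is continuous on $\HH$, and its restriction to $\TT$ determines $G$. By the Cameron--Martin theorem, $SG(h)=\E[G\circ\vartheta_h]$, where $\vartheta_h\omega=\omega+\langle\one_{[0,\cdot]},h\rangle_T$.

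\begin{definition}\label{int}
Let $Z$ be a measurable process with $\int_a^b\|Z(s)\|_2ds<\infty$. We write $G=\int_a^bZ(s)\delta B^H(s)$ if $G\in L^2(\Omega)$ and
\[
SG(h)=\int_a^bSZ(s)(h)\,\Phi h(s)\,ds\qquad\text{for all }h\in\TT .
\]
\end{definition}

\begin{remark}\label{div}\rm
Let $H>1/2$. The inequality $2|z(s)z(r)|\le z(s)^2(s/r)^H+z(r)^2(r/s)^H$ and the identity $\int_0^\infty\phi(s-r)(s/r)^Hdr=Cs^{2H-1}$ give
\[
\iint\phi(s-r)|z(s)z(r)|\,ds\,dr\le C\int_0^Ts^{2H-1}z(s)^2ds .
\]
Thus $Z\one_{[a,b]}\in L^2(\Omega;\HH)$ whenever $\int_a^bs^{2H-1}\E|Z(s)|^2ds<\infty$. Definition \ref{int} is then the duality relation of the divergence, tested on the variables $\W(h)$, $h\in\TT$, whose span is dense in $\mathbb D_{1,2}$. Hence, for $H>1/2$, all the solutions that we construct are solutions for the divergence integral of \cite{MN}. For $H=1/2$ and square integrable adapted $Z$ we recover It\^o's integral. For $H<1/2$, Definition \ref{int} is an extension of the divergence of the kind used in \cite{B,BV,CN}. Some extension is necessary, since $B^H$ itself is outside the classical domain when $H\le1/4$ \cite{CN}.
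\end{remark}

\begin{lemma}\label{rough}
For each $t\in(0,T)$ there are $h_\eps\in\TT$ such that $\|h_\eps\|_T\to0$ and $\Phi h_\eps(t)\to\infty$ as $\eps\to0$.
\end{lemma}
\begin{proof}
Take an even, nonzero $h_0\in C_c^\infty(\R)$ that is nonincreasing on $\R_+$, and a number $\gamma\in(2H-1,H)$. Put $h_\eps(r)=\eps^{-\gamma}h_0((r-t)/\eps)$. By scaling, $\|h_\eps\|_T=C\eps^{H-\gamma}$ and $\Phi h_\eps(t)=C'\eps^{2H-1-\gamma}$, with $C'>0$.
\end{proof}

\section{Assumptions and auxiliary results}
\subsection{Assumptions}

Let $\eta(t)=\eta(0)+B^H(\sigma_{[t]})$. A measurable process $X$ is called \emph{state-dependent} if $X(t)$ is a Borel function of $\eta(t)$ for almost every $t$. Let $\V^{\,\beta}$ be the Hilbert space of state-dependent processes with $\int_0^Tt^{2\beta-1}\E|X(t)|^2dt<\infty$. Smooth compactly supported functions of $(t,\eta(t))$ are dense in it, so it is the space with the same name in \cite{MN}. Put $H_*=\max(H,1/2)$. We have $\V^H\subset\V^{H_*}\subset L^1(0,T;L^2(\Omega))$.

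\begin{itemize}
\item[$(H_1)$] $\eta(0)\in\R$, and $\sigma$ is admissible and does not vanish on $[0,T]$. If $H<1/2$, then also $\sigma\hat\sigma>0$ on $(0,T]$; this holds, for example, when $\sigma$ is constant.
\item[$(H_2)$] $f:[0,T]\times\R\times\R^d\times\R^d\to\R^d$ is Borel, $f(\cdot,\eta,0,0)\in\V^{H_*}$, and for some $L>0$
\[
|f(t,x,y,z)-f(t,x,y',z')|\le L(|y-y'|+|z-z'|).
\]
\item[$(H_3)$] $g:\R\to\R^d$ is Borel and $\xi=g(\eta(T))\in L^2(\Omega)$.
\item[$(H_4)$] $\varphi:\R^d\to[0,\infty]$ is convex and lower semicontinuous, $\varphi(0)=0$ and $\E\varphi(\xi)<\infty$.
\end{itemize}
The assumptions of \cite{MN} imply these. We set
\[
V(t)=\|\sigma_{[t]}\|_T^2,\qquad\rho=\frac{V'}{\sigma^2}=\frac{2\hat\sigma}{\sigma},\qquad\alpha=1+\frac1\rho .
\]
By $(H_1)$ and the formulas for $\hat\sigma$,
\begin{equation}\label{weights}
\rho(t)\asymp t^{2H-1},\qquad1/\alpha(t)\asymp t^{2H_*-1},\qquad\alpha\in L^1(0,T).
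\end{equation}

\begin{definition}\label{sol}
A solution of \eqref{bsvi} is a triple $(Y,Z,U)$ of measurable adapted processes such that:
\begin{itemize}
\item[$(a_1)$] for all $t\in(0,T]$, $Y(t)\in L^2(\Omega)$ and $\int_t^T(\|Y(s)\|_2+\|Z(s)\|_2+\|U(s)\|_2)ds<\infty$;
\item[$(a_2)$] $U(t)\in\partial\varphi(Y(t))$, $dP\otimes dt$-a.e.;
\item[$(a_3)$] for all $t\in(0,T]$, almost surely,
\[
Y(t)+\int_t^TU(s)ds=\xi+\int_t^Tf(s,\eta(s),Y(s),Z(s))ds-\int_t^TZ(s)\delta B^H(s).
\]
\end{itemize}
When $\varphi=0$ we omit $U$ and speak of a BSDE.
\end{definition}

The solutions considered in \cite{MN} satisfy this definition.

\subsection{An energy identity}

Let $J_n(t)=V(t)^{n/2}\mathrm{He}_n\big((\eta(t)-\eta(0))/\sqrt{V(t)}\big)$, where $\mathrm{He}_n$ is the monic Hermite polynomial of degree $n$. For $t>0$ these variables form an orthogonal basis of the square integrable functions of $\eta(t)$, and
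\[
\E J_n(t)^2=n!\,V(t)^n,\qquad SJ_n(t)(h)=m_h(t)^n,\qquad\text{where }m_h(t):=\langle\sigma_{[t]},h\rangle_T .
\]
Note that $m_h'=\sigma\Phi h$ for $h\in\TT$. The next result replaces the It\^o formula. It requires no Malliavin differentiability.

\begin{proposition}\label{energy}
Let $F,Z$ be measurable processes, and suppose that for every $t\in(0,T]$ we have $Y(t)\in L^2(\Omega)$, $\int_t^T(\|F\|_2+\|Z\|_2)ds<\infty$ and
\begin{equation}\label{lin}
Y(t)=Y(T)+\int_t^TF(s)ds-\int_t^TZ(s)\delta B^H(s).
\end{equation}
If $Y$ is state-dependent, then there are locally absolutely continuous functions $y_n$ on $(0,T]$ such that $Y(t)=\sum_ny_n(t)J_n(t)$ for all $t\in(0,T]$, and for almost all $t$
\begin{equation}\label{struct}
F(t)=-\sum_{n\ge0}y_n'(t)J_n(t),\qquad Z(t)=\sigma(t)\sum_{n\ge1}ny_n(t)J_{n-1}(t).
\end{equation}
Moreover, for all $t\in(0,T]$, we have $\|Y(t)\|_2\le\|Y(T)\|_2+\int_t^T\|F\|_2ds$ and
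\begin{equation}\label{en}
\E|Y(t)|^2+\int_t^T\rho\,\E|Z|^2ds=\E|Y(T)|^2+2\int_t^T\E[Y\cdot F]ds .
\end{equation}
\end{proposition}
\begin{proof}
Let $S_nG$ be the $S$-transform of the $n$th chaos component of $G$, with $S_{-1}=0$. It is continuous and homogeneous of degree $n$ on $\HH$, and $|S_nG(h)|\le\|G\|_2\|h\|_T^n/\sqrt{n!}$. Evaluate the $S$-transform of \eqref{lin} at $rh$ and compare the powers of $r$. This gives, for $h\in\TT$,
\begin{equation}\label{Sn}
S_nY(t)(h)=S_nY(T)(h)+\int_t^T\big[S_nF(s)(h)-S_{n-1}Z(s)(h)\,\Phi h(s)\big]ds .
\end{equation}
For $t$ outside a null set, $Y(t)=\sum y_n(t)J_n(t)$, and the left side of \eqref{Sn} equals $y_n(t)m_h(t)^n$. Every $t>0$ has a neighbourhood on which $m_h\neq0$ for some $h\in\TT$. Hence $y_n$ has a locally absolutely continuous version. By continuity in $t$, we get $S_nY(t)(h)=y_n(t)m_h(t)^n$ for all $t>0$ and $h\in\TT$. This proves the expansion of $Y(t)$.

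Differentiating \eqref{Sn}, we obtain for almost every $t$
\[
S_nF(t)(h)+y_n'(t)m_h(t)^n=\big[S_{n-1}Z(t)(h)-n\sigma(t)y_n(t)m_h(t)^{n-1}\big]\Phi h(t).
\]
This holds first for all $h$ in a countable subset of $\TT$ that is dense for the $C^1$ norm, and then for all $h\in\TT$. Replace $h$ by $h+h_\eps$, with $h_\eps$ from Lemma \ref{rough}. The left side and the bracket converge to their values at $h$, while the last factor tends to infinity. So the bracket vanishes, and then so does the left side. This proves \eqref{struct}.

Let $\Pi_N$ be the projection onto the chaoses of order at most $N$, and let $e_N=\E|\Pi_NY|^2=\sum_{n\le N}n!\,|y_n|^2V^n$. By \eqref{struct},
\[
e_N'=-2\E[\Pi_NY\cdot F]+\rho\,\E|\Pi_{N-1}Z|^2\ge-2\sqrt{e_N}\,\|F\|_2 .
\]
The inequality gives the bound on $\|Y(t)\|_2$. Integrating the equality and letting $N\to\infty$ gives \eqref{en}.
\end{proof}

\subsection{Quasi-conditional expectation}

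Let $P_r$ be convolution with the centered Gaussian density of variance $r$. For $t\le s$ and $G=\gamma(\eta(s))\in L^2(\Omega)$, put
\[
\hat E_{t,s}G=(P_{V(s)-V(t)}\gamma)(\eta(t)).
\]
This is the quasi-conditional expectation of \cite{HP}, restricted to functions of $\eta(s)$. The law of $\eta(s)$ is that of $\eta(t)$ plus an independent Gaussian variable of variance $V(s)-V(t)$. By Jensen's inequality, $\E\psi(\hat E_{t,s}G)\le\E\psi(G)$ for convex $\psi$; in particular, $\hat E_{t,s}$ is a contraction in $L^2$. These operators have the semigroup property, and $\hat E_{t,s}J_n(s)=J_n(t)$. By density of polynomials, $t\mapsto\hat E_{t,s}G$ is continuous from $[0,s]$ to $L^2(\Omega)$.

\begin{lemma}\label{linear}
Assume $(H_1)$ and $(H_3)$, let $F\in\V^{H_*}$, and put
\begin{equation}\label{rep}
Y(t)=\hat E_{t,T}\xi+\int_t^T\hat E_{t,s}F(s)\,ds=:u(t,\eta(t)),\qquad t\in[0,T].
\end{equation}
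Then $Z(t)=\sigma(t)\partial_xu(t,\eta(t))$, where the derivative is a weak one, belongs to $\V^H$, and \eqref{lin} holds for all $t\in[0,T]$. No other solution of \eqref{lin} with $Y(T)=\xi$ has a state-dependent first component. If $\psi:\R^d\to\R$ is convex with Lipschitz gradient, then
\begin{equation}\label{cvx}
\E\psi(Y(t))\le\E\psi(\xi)+\int_t^T\E[\nabla\psi(Y(s))\cdot F(s)]ds .
\end{equation}
\end{lemma}
\begin{proof}
By dominated convergence, $Y$ is continuous from $[0,T]$ to $L^2(\Omega)$. Write $\xi=\sum\xi_nJ_n(T)$ and $F(s)=\sum F_n(s)J_n(s)$. Then $Y=\sum y_nJ_n$ on $(0,T]$, with $y_n(t)=\xi_n+\int_t^TF_n\,ds$. Put $Z^N=\sigma\sum_{n\le N}ny_nJ_{n-1}$. Differentiating $y_nm_h^n$ shows that $(\Pi_NY,Z^N)$ satisfies \eqref{lin} on $(0,T]$, with drift $\Pi_NF$.

By Proposition \ref{energy} and \eqref{weights}, $Z^N$ is a Cauchy sequence in $\V^H$. Since $\mathrm{He}_n'=n\,\mathrm{He}_{n-1}$, its limit is $Z$. We may pass to the limit in Definition \ref{int}, first as $N\to\infty$ and then as $t\to0$. This proves \eqref{lin} on $[0,T]$. Uniqueness follows from \eqref{en}.

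For $a<b$ we have $Y(a)=\hat E_{a,b}Y(b)+\int_a^b\hat E_{a,s}F(s)ds$. By convexity and Jensen's inequality,
\[
\E\psi(Y(a))\le\E\psi(Y(b))+\int_a^b\E\big[\nabla\psi(Y(a))\cdot\hat E_{a,s}F(s)\big]ds .
\]
Sum this over a partition of $[t,T]$ and let the mesh tend to $0$. As $a\uparrow s$, we have $Y(a)\to Y(s)$ and $\hat E_{a,s}F(s)\to F(s)$ in $L^2$. Dominated convergence gives \eqref{cvx}.
\end{proof}

\begin{lemma}\label{cont}
The process \eqref{rep} has a version whose paths are continuous on $[0,T)$, and on $[0,T]$ if $g$ is continuous.
\end{lemma}

The proof is in the Appendix.

\section{BSDEs driven by $B^H$}

In this section $\varphi=0$. Existence and uniqueness among pairs of state-dependent processes is essentially due to Bender \cite{B}. We give a direct proof, because the estimates and the iteration are needed later.

\begin{theorem}\label{bsde}
Under $(H_1)$--$(H_3)$, the BSDE has exactly one solution $(Y,Z)$ with $Y$ state-dependent. It satisfies $\sup_t\|Y(t)\|_2<\infty$ and $Z\in\V^H$.
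\end{theorem}

\subsection{Existence}
\begin{proof}[Proof of existence]
Let $\gamma=1+4L^2$ and $A(t)=\int_0^t\alpha\,ds$. Consider the Hilbert space of state-dependent pairs with
\[
\|(Y,Z)\|_*^2=\int_0^Te^{\gamma A}\big(\alpha\,\E|Y|^2+\rho\,\E|Z|^2\big)ds<\infty .
\]
Since $\alpha\ge1$ and $\alpha\rho\ge1$,
\begin{equation}\label{elem}
(|y|+|z|)^2/\alpha\le2(\alpha|y|^2+\rho|z|^2).
\end{equation}
Therefore $F=f(\cdot,\eta,\bar Y,\bar Z)\in\V^{H_*}$ for every pair $(\bar Y,\bar Z)$ in this space. Let $\Gamma(\bar Y,\bar Z)$ be the pair given by Lemma \ref{linear}; it lies in the same space. For two inputs, \eqref{en} gives
\[
\int_0^Te^{\gamma A}\big(\gamma\alpha\,\E|\Delta Y|^2+\rho\,\E|\Delta Z|^2\big)ds\le2\int_0^Te^{\gamma A}\,\E[\Delta Y\cdot\Delta F]ds .
\]
Now $2\Delta Y\cdot\Delta F\le4L^2\alpha|\Delta Y|^2+|\Delta F|^2/(4L^2\alpha)$. With \eqref{elem} we obtain $\|(\Delta Y,\Delta Z)\|_*^2\le\frac12\|(\Delta\bar Y,\Delta\bar Z)\|_*^2$. The fixed point of $\Gamma$ is the required solution.
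\end{proof}

\subsection{Uniqueness}
Let two triples satisfy $(a_1)$ and $(a_3)$ with the same $f$ and $\xi$, and suppose that their first components are state-dependent. Proposition \ref{energy} applies to their difference, with $F=\Delta f-\Delta U$. Since $2\Delta Y\cdot\Delta f\le C\alpha|\Delta Y|^2+\frac12\rho|\Delta Z|^2$, we get for $t>0$
\begin{equation}\label{diff}
\E|\Delta Y(t)|^2+\frac12\int_t^T\rho\,\E|\Delta Z|^2ds\le C\int_t^T\alpha\,\E|\Delta Y|^2ds-2\int_t^T\E[\Delta Y\cdot\Delta U]ds,
\end{equation}
where $C$ depends only on $L$. If $\Delta U=0$, Gronwall's inequality gives $\Delta Y=0$ and $\Delta Z=0$. This completes the proof of Theorem \ref{bsde}.

\section{Fractional backward stochastic variational inequalities}

\begin{theorem}\label{main}
Let $H\in(0,1)$ and assume $(H_1)$--$(H_4)$. Then \eqref{bsvi} has exactly one solution $(Y,Z,U)$ with $Y$ state-dependent. Moreover:
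\begin{itemize}
\item[(i)] $\sup_t\E|Y(t)|^2<\infty$, $Z\in\V^H$ and $U\in\V^{H_*}$;
\item[(ii)] the equation in $(a_3)$ also holds for $t=0$, with $Y(0)=\lim_{t\to0}Y(t)$;
\item[(iii)] $Y$ has a version whose paths are continuous on $[0,T)$, and on $[0,T]$ if $g$ is continuous.
\end{itemize}
\end{theorem}

\subsection{A priori estimates}

Let $\varphi_\eps(y)=\inf_v\{|y-v|^2/(2\eps)+\varphi(v)\}$. We use the following standard properties \cite{Br,PR}. The function $\varphi_\eps$ is convex, $0\le\varphi_\eps\le\varphi$, and $\nabla\varphi_\eps$ is Lipschitz and vanishes at $0$. Furthermore, $\nabla\varphi_\eps(y)\in\partial\varphi(y-\eps\nabla\varphi_\eps(y))$ and
\begin{equation}\label{yos}
(\nabla\varphi_\eps(y)-\nabla\varphi_{\eps'}(y'))\cdot(y-y')\ge-(\eps+\eps')\nabla\varphi_\eps(y)\cdot\nabla\varphi_{\eps'}(y').
\end{equation}
Let $(Y^\eps,Z^\eps)$ be the solution given by Theorem \ref{bsde} for the generator $f-\nabla\varphi_\eps$. Put $U^\eps=\nabla\varphi_\eps(Y^\eps)$ and $f^\eps=f(\cdot,\eta,Y^\eps,Z^\eps)$.

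\begin{proposition}\label{apriori}
There is a constant $C$, independent of $\eps$, such that
\[
\sup_t\E|Y^\eps(t)|^2+\int_0^T\big(t^{2H-1}\E|Z^\eps|^2+t^{2H_*-1}\E|U^\eps|^2\big)dt\le C .
\]
For each $a>0$ there is a constant $C_a$ such that
\[
\sup_{t\ge a}\E|Y^\eps(t)-Y^{\eps'}(t)|^2+\int_a^T\E|Z^\eps-Z^{\eps'}|^2dt\le C_a(\eps+\eps').
\]
\end{proposition}
\begin{proof}
We have $Y^\eps\cdot U^\eps\ge0$ and
\[
2Y^\eps\cdot f^\eps\le C\alpha|Y^\eps|^2+\tfrac12\rho|Z^\eps|^2+|f(\cdot,\eta,0,0)|^2/\alpha .
\]
So \eqref{en}, \eqref{weights} and Gronwall's inequality give the bounds on $Y^\eps$ and $Z^\eps$. In particular, $f^\eps$ is bounded in $\V^{H_*}$. Inequality \eqref{cvx}, with $\psi=\varphi_\eps$ and $F=f^\eps-U^\eps$, yields
\[
\int_t^T\E|U^\eps|^2ds\le2\E\varphi(\xi)+\int_t^T\E|f^\eps|^2ds,\qquad t>0 .
\]
If $H\le1/2$, let $t\to0$. If $H>1/2$, integrate against $d(t^{2H-1})$ on $(0,T)$. In both cases we get the bound on $U^\eps$. The second assertion follows from \eqref{diff}, \eqref{yos}, this bound and Gronwall's inequality.
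\end{proof}

\subsection{Proof of existence and uniqueness}
\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{apriori}, $(Y^\eps,Z^\eps)$ converges on every $[a,T]$, $a>0$, to a state-dependent pair $(Y,Z)$. Along a subsequence, $U^\eps$ converges weakly in $\V^{H_*}$ to some $U$. The bounds in (i) pass to the limit, and so does the $S$-transform of $(a_3)$.

Next, $U^\eps\in\partial\varphi(Y^\eps-\eps U^\eps)$, and $Y^\eps-\eps U^\eps\to Y$ in $L^2([a,T]\times\Omega)$. On this space $\partial\varphi$ induces a maximal monotone operator, whose graph is closed under strong--weak convergence \cite{Br}. This gives $(a_2)$.

The process $F=f(\cdot,\eta,Y,Z)-U$ belongs to $\V^{H_*}$. Hence $(Y,Z)$ is the pair of Lemma \ref{linear}, and (ii) and (iii) follow from Lemmas \ref{linear} and \ref{cont}.

Finally, consider two solutions whose first components are state-dependent. We have $\Delta Y\cdot\Delta U\ge0$, so \eqref{diff} gives $\Delta Y=0$ and $\Delta Z=0$. Then $(a_3)$ gives $\Delta U=0$.
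\end{proof}

\section{Non-uniqueness among adapted solutions}

From now on $d=1$, and $(H_1)$ is in force.

\subsection{A linear equation, for every $H\neq1/2$}

\begin{theorem}\label{cos}
Let $H\neq1/2$, $\lambda>0$ and $0<t_0<t_1\le T$. The equation
\begin{equation}\label{coseq}
Y(t)=\lambda\int_t^TY(s)\cos(\eta(s)-\eta(0))\,ds-\int_t^TZ(s)\delta B^H(s),\qquad t\in[0,T],
\end{equation}
has a continuous adapted solution $(Y,Z)$ such that:
\begin{itemize}
\item[(i)] $Y(0)=1$;
\item[(ii)] $Y(t)$ and $Z(t)$ are functions of $\eta(t)$ for $t\le t_0$, and vanish for $t\ge t_1$;
\item[(iii)] for every $j\ge0$, the Malliavin derivatives of order $j$ of $Y(t)$ and $Z(t)$ are bounded in $\HH^{\otimes j}$, uniformly in $(t,\omega)$.
\end{itemize}
\end{theorem}

Throughout this subsection, $\tau=t_1-t$. We shall look for $Y$ as a Fourier series, whose coefficients are supplied by the following lemma.

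\begin{lemma}\label{lattice}
Let $q>1$. Let $v$ be continuous, positive and integrable on $(0,t_1]$. Let $b\ge0$ be continuous on $[0,t_1)$, with $b=0$ on $[0,t_0]$ and $b(t)\asymp\tau^{-q}$ as $t\uparrow t_1$. Put $Q_n=nb-\frac12n^2v$. Then the system
\begin{equation}\label{sys}
-x_n'=Q_nx_n+\tfrac\lambda2(x_{n-1}+x_{n+1}),\qquad n\in\mathbb Z,
\end{equation}
has a locally absolutely continuous solution on $[0,t_1)$ such that $x_0(0)=1$ and, for some $c,C>0$,
\begin{equation}\label{decay}
0\le x_n(t)\le C\exp\big(-c\,\tau^{1-2q}-|n|\big).
\end{equation}
\end{lemma}
\begin{proof}
For a large integer $N$ put $s_N=t_1-N^{-1/q}$. Solve \eqref{sys} on $[0,s_N]$ for $|n|\le N$, with $x_{\pm(N+1)}=0$, $x_0(s_N)>0$ and $x_n(s_N)=0$ for $n\ne0$. For $r\le t\le s_N$,
\begin{equation}\label{duh}
x_n(r)=e^{\int_r^tQ_n}x_n(t)+\frac\lambda2\int_r^te^{\int_r^sQ_n}(x_{n-1}+x_{n+1})(s)\,ds .
\end{equation}
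Iterating this formula shows that all the $x_n$ are nonnegative. Hence
\begin{equation}\label{stay}
x_n(r)\ge e^{\int_r^tQ_n}x_n(t).
\end{equation}
Since $Q_0=0$, the function $x_0$ is nonincreasing. We normalize the solution by $x_0(0)=1$, so that $x_0\le1$. Combining \eqref{duh} and \eqref{stay}, we also get
\begin{equation}\label{step}
x_m(t-\ell)\ge\frac{\lambda\ell}{2e}\,x_n(t)\qquad\text{if }|m-n|=1\text{ and }|Q_m|,|Q_n|\le1/\ell\text{ on }[t-\ell,t].
\end{equation}
Fix $C_1\ge1$ such that $2b/v\le C_1\tau^{-q}$ on $[t_0,t_1)$. All the constants below are independent of $N$.

\smallskip\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{core}
x_n(t)\le C\exp(-2c\,\tau^{1-2q})\qquad\text{for }t\in[t_0,s_N]\text{ and }0\le n\le\min(N,C_1\tau^{-q}).
\end{equation}
Suppose first that $\tau\le\tau_0$, where $\tau_0$ is small. On $[t-2\tau,t]$ we have $c_0\tau^{-q}\le b\le C_0\tau^{-q}$ and $v\le C_0$, with $0<c_0\le C_0$. Put
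\[
n^*=\lfloor(c_0/C_0)\tau^{-q}\rfloor\le N,\qquad\ell=\tau^{2q+1}.
\]
On the same interval,
\[
Q_{n^*}\ge\tfrac12n^*c_0\tau^{-q}\ge3c\,\tau^{-2q},\qquad|Q_m|\le C\tau^{-2q}\le1/\ell\quad(0\le m\le C_1\tau^{-q}),
\]
where $c=c_0^2/(12C_0)$.

Go backward in time from $(t,n)$. Move to $n^*$ by repeated use of \eqref{step}, remain at $n^*$ for a time $\tau$ using \eqref{stay}, and then move to $0$ by \eqref{step}. There are at most $2C_1\tau^{-q}$ moves, and they take a total time of at most $2C_1\tau^{q+1}\le\tau$. So we remain in $[t-2\tau,t]$. Since $x_0\le1$, we obtain
\[
1\ge\Big(\frac{\lambda\ell}{2e}\Big)^{2C_1\tau^{-q}}\exp(3c\,\tau^{1-2q})\,x_n(t).
\]
Because $q>1$, we have $\tau^{-q}\log(1/\tau)=o(\tau^{1-2q})$. This proves \eqref{core} if $\tau_0$ is small enough.

If $\tau>\tau_0$, then $n\le C_1\tau_0^{-q}$, and $Q_0,\dots,Q_n$ are uniformly bounded on $[t_0/2,t_1-\tau_0]$. Using \eqref{step} $n$ times, with a fixed small $\ell$, we get $x_n(t)\le C$. This proves the claim.

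\smallskip\noindent\textbf{Step 2.} Put $w(t)=\exp(c\,\tau^{1-2q}+3\lambda t)$. Let $(t,n)$ maximize $w(t)e^{|n|}x_n(t)$ over $t\in[t_0,s_N]$ and $|n|\le N$. The maximum is positive, so $n=0$ if $t=s_N$. If $t<s_N$, then $(wx_n)'(t)\le0$ and $x_{n\pm1}(t)\le e\,x_n(t)$. Therefore
\[
3\lambda\le\frac{w'(t)}{w(t)}\le-\frac{x_n'(t)}{x_n(t)}\le Q_n(t)+e\lambda .
\]
It follows that $Q_n(t)>0$, that is, $0<n<2b(t)/v(t)\le C_1\tau^{-q}$. In both cases \eqref{core} applies, and the maximum is at most
\[
C\exp\big(-c\,\tau^{1-2q}+C_1\tau^{-q}+3\lambda t_1\big)\le C'.
\]
Thus \eqref{decay} holds on $[t_0,s_N]$.

On $[0,t_0]$ we have $Q_n\le0$. By \eqref{duh}, the function $M=\max_ne^{|n|}x_n$ satisfies $M(t)\le M(t_0)+e\lambda\int_t^{t_0}M\,ds$. Gronwall's inequality extends \eqref{decay} to $[0,t_0]$.

\smallskip\noindent\textbf{Step 3.} For each $n$, the functions $x_n$ are uniformly bounded and equicontinuous on compact subsets of $[0,t_1)$, by \eqref{sys} and \eqref{decay}. A diagonal subsequence converges as $N\to\infty$, and its limit has the required properties.
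\end{proof}

\begin{proof}[Proof of Theorem \ref{cos}]
Replacing $(\sigma,B^H,Z)$ by $(-\sigma,-B^H,-Z)$ if necessary, we may assume that $\sigma>0$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,t_0]$ and to $1$ near $t_1$. For $t<t_1$ put
\[
K(t)=\chi(t)\tau^{-2},\qquad\kappa(t)=\|K_{[t]}\|_T^2,\qquad\beta(t)=\langle\sigma_{[t]},K_{[t]}\rangle_T .
\]
We have $0\le K'\le C\tau^{-3}$, and $K'=2\tau^{-3}$ near $t_1$. Hence, for $-1<\gamma<2$,
\begin{equation}\label{power}
\int_0^tK'(r)(t-r)^\gamma dr\asymp\tau^{\gamma-2}\qquad\text{as }t\uparrow t_1 .
\end{equation}
Indeed, the upper bound follows from $\int_0^\infty s^\gamma(\tau+s)^{-3}ds=C\tau^{\gamma-2}$, and the lower bound from the range $t-\tau\le r\le t$.

By \eqref{hat}, \eqref{der} and \eqref{power}, the function $b:=\beta'=K\hat\sigma+\sigma\hat K$ is continuous and nonnegative, vanishes on $[0,t_0]$, and satisfies
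\[
b\asymp\tau^{-2}+\tau^{2H-3}\asymp\tau^{-q},\qquad q=\max(2,3-2H).
\]
By \eqref{parts}, Minkowski's inequality and \eqref{power} with $\gamma=H$,
\begin{equation}\label{kappa}
\kappa(t)\le C\tau^{2H-4}=C\tau^{|2H-1|}\,\tau^{1-2q}.
\end{equation}
Let $(x_n)$ be given by Lemma \ref{lattice} with $v=V'$, and put $c_n=e^{\kappa/2}x_n$. Since $H\ne1/2$, \eqref{kappa} gives $\kappa=o(\tau^{1-2q})$; this is the only use of that assumption. Consequently,
\begin{equation}\label{cn}
0\le c_n(t)\le C\exp\big(-\tfrac c2\tau^{1-2q}-|n|\big).
\end{equation}

Put $\Theta_n(t)=n(\eta(t)-\eta(0))-B^H(K_{[t]})$, and define for $t<t_1$
\[
Y(t)=\sum_{n\in\mathbb Z}c_n(t)\cos\Theta_n(t),\qquad Z(t)=-\sum_{n\in\mathbb Z}c_n(t)\big(n\sigma(t)-K(t)\big)\sin\Theta_n(t).
\]
Set $Y=Z=0$ on $[t_1,T]$. By \eqref{cn}, these processes are continuous, adapted and bounded, and (ii) holds. Each Malliavin derivative contributes a factor $(n\sigma-K)_{[t]}$, whose norm is at most $C(|n|+\tau^{-2})$. So \eqref{cn} also gives (iii).

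It remains to verify the equation. Fix $h\in\TT$. The variance of $\Theta_n$ is $n^2V-2n\beta+\kappa$, and therefore
\[
R_n(t):=e^{\kappa(t)/2}\,S\big(e^{i\Theta_n(t)}\big)(h)=\exp\Big(n\beta(t)-\tfrac12n^2V(t)+i\int_0^t(n\sigma-K)\Phi h\,ds\Big).
\]
Thus $R_n'=\big(Q_n+i(n\sigma-K)\Phi h\big)R_n$. By \eqref{sys},
\[
\frac{d}{dt}S\big(c_ne^{i\Theta_n}\big)(h)=-\frac\lambda2\,S\big((c_{n-1}+c_{n+1})e^{i\Theta_n}\big)(h)+S\big(i(n\sigma-K)c_ne^{i\Theta_n}\big)(h)\,\Phi h .
\]
Integrate over $[t,t_1)$, sum over $n$ and take real parts. These operations are justified by \eqref{cn}. Since
\[
\sum_n\tfrac12(c_{n-1}+c_{n+1})e^{i\Theta_n}=\cos(\eta-\eta(0))\sum_nc_ne^{i\Theta_n},
\]
the result is the $S$-transform of \eqref{coseq}. Finally, $Y(0)=\sum_nx_n(0)\ge1$, and we divide the solution by this number.
\end{proof}

\begin{remark}\rm
For $H>1/2$, the data of \eqref{coseq} satisfy all the assumptions of \cite{MN}. The derivative $D_rZ(t)$ is bounded in $(r,t,\omega)$, so $Z$ also belongs to the space $\mathbb L_H^{1,2}$ used there. For $H<1/2$, the verification above works for every $h\in\HH$ such that $t\mapsto\langle\one_{[0,t]},h\rangle_T$ is absolutely continuous. The example is therefore also a solution for the Wick--It\^o integral of \cite{B}.
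\end{remark}

\begin{corollary}
Uniqueness among square integrable adapted solutions holds for all data satisfying $(H_1)$--$(H_4)$ if and only if $H=1/2$. More precisely, let $H\neq1/2$ and $f=\lambda y\cos(x-\eta(0))$, with $\lambda>0$.
\begin{itemize}
\item[(i)] For every $\xi$ as in $(H_3)$, every real number is the initial value of an adapted solution of the BSDE.
\item[(ii)] If $\varphi$ vanishes near $0$, then \eqref{bsvi} with $\xi=0$ has infinitely many bounded solutions.
\end{itemize}
\end{corollary}
\begin{proof}
For $H=1/2$, uniqueness is proved in \cite{PR}. Let $(Y,Z)$ be as in Theorem \ref{cos}. For (i), add multiples of $(Y,Z)$ to the solution of Theorem \ref{bsde}. For (ii), take $(\eps Y,\eps Z,0)$ with $\eps$ small.
\end{proof}

\subsection{Convex generators, for $H>1/2$}

When $H>1/2$, uniqueness fails even for generators that do not involve $\eta$.

\begin{theorem}\label{convex}
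Let $H>1/2$ and $\varphi=0$. Let $f=f(z)$ be Lipschitz, convex and not affine, and let $g$ be Lipschitz. Denote by $(Y^0,Z^0)$ the solution of Theorem \ref{bsde}. For every $a>0$, the BSDE has an adapted solution on $[0,T]$ with
\[
Y(0)=Y^0(0)+a,\qquad\sup_t\big(\|Y(t)\|_2+\|Z(t)\|_2\big)<\infty .
\]
\end{theorem}
\begin{proof}
\textbf{Step 1.} We show that $Z^0$ is bounded. Consider the iterates $\Gamma^j(0,0)$ of Section 4, and let $\ell_j(t)$ be the Lipschitz constant in $x$ of the corresponding function $u$ in \eqref{rep}, with $\ell_0=0$. We have $\mathrm{Lip}(P_r\gamma)\le r^{-1/2}\sup|\gamma|$ and $V(s)-V(t)\ge c(s-t)^{2H}$. Hence
\[
\ell_{j+1}(t)\le\mathrm{Lip}(g)+C\int_t^T(s-t)^{-H}(1+\ell_j(s))ds .
\]
Choose $\Lambda$ with $C\int_0^\infty r^{-H}e^{-\Lambda r}dr\le1/2$. By induction, $1+\ell_j(t)\le2(1+\mathrm{Lip}(g))e^{\Lambda(T-t)}$. Thus $Z^0(t)=\zeta(t,\eta(t))$ for a bounded Borel function $\zeta$.

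Put $\tilde f(t,x,z)=f(\zeta(t,x)+z)-f(\zeta(t,x))$. The function $f$ has two supporting lines with distinct slopes $\theta\pm c$, where $c>0$. Therefore
\begin{equation}\label{coerc}
|\tilde f(t,x,z)|\le L|z|,\qquad\tilde f(t,x,z)\ge\theta z+c|z|-C .
\end{equation}

\smallskip\noindent\textbf{Step 2.} We construct a piecewise smooth function $k$ on $[0,T)$ such that
\begin{equation}\label{k}
|k(t)|=\frac{2}{c(T-t)},\qquad\sup_{t<T}\Big(\Big|\int_0^tk\,ds\Big|+\|k_{[t]}\|_T\Big)<\infty .
\end{equation}
Split $I_j=[T-2^{-j}T,\,T-2^{-j-1}T)$, $j\ge0$, into $m_j$ equal parts, and let the sign of $k$ alternate from one part to the next. As $m_j\to\infty$, the functions $l=k\one_{I_j\cap[0,t]}$ remain bounded and their primitives tend uniformly to $0$, uniformly in $t$. For any $\phi_1\in C^1([-T,T])$, integration by parts gives
\[
\|l\|_T^2\le T\|\phi-\phi_1\|_{L^1(-T,T)}\sup|l|^2+C(\phi_1)\sup|l|\;\sup_r\Big|\int_0^rl\,ds\Big| .
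\]
So $\|l\|_T\to0$ uniformly in $t$ as well. Choose $m_j$ so that $\|l\|_T$ and $|\int_0^Tl\,ds|$ are at most $2^{-j}$ for all $t$. Then \eqref{k} holds.

\smallskip\noindent\textbf{Step 3.} For $l\in\HH$, write $\W(l)\diamond G=\W(l)\,(G\circ\vartheta_{-l})$. The Cameron--Martin theorem gives
\begin{equation}\label{wick}
S(\W(l)\diamond G)(h)=e^{\langle l,h\rangle_T}SG(h),\qquad\E|\W(l)\diamond G|^2=\E[G^2/\W(-l)] .
\end{equation}
The process $D(t)=\W(-k_{[t]})$ is defined pathwise on $[0,T)$, because $k$ is locally of bounded variation. By \eqref{k}, both $D$ and $1/D$ are bounded in every $L^p(\Omega)$, $p<\infty$. For each $\omega$, solve on $[0,T)$ the ordinary differential equation
\[
y'(t)=-D(t)\,\tilde f\big(t,\ \eta(t)+\langle\sigma_{[t]},k_{[t]}\rangle_T,\ k(t)y(t)/D(t)\big),\qquad y(0)=a .
\]
Its right side is Lipschitz in $y$ with constant $L|k(t)|$ and vanishes at $y=0$. So $y$ exists, is adapted and remains positive. By \eqref{coerc}, $y'\le-(\theta k+c|k|)y+CD$. With \eqref{k} this gives
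\[
0<y(t)\le C(T-t)^2\Big(1+\int_0^t(T-s)^{-2}D(s)ds\Big),\qquad\text{hence}\qquad\|y(t)\|_4\le C(T-t).
\]

Define $\tilde Y(t)=\W(k_{[t]})\diamond y(t)$ and $\tilde Z(t)=k(t)\tilde Y(t)$ for $t<T$, and $\tilde Y(T)=\tilde Z(T)=0$. These processes are adapted, since the shifts are deterministic. By \eqref{wick}, $\|\tilde Y(t)\|_2\le C(T-t)$ and $\|\tilde Z(t)\|_2\le C$.

Since $\tilde Y(t)\circ\vartheta_{k_{[t]}}=y(t)/D(t)$, the equation for $y$ reads
\[
y'(t)=-\W(-k_{[t]})\diamond\tilde f(t,\eta(t),\tilde Z(t)).
\]
For $h\in\TT$ we have $S\tilde Y(t)(h)=\exp(\int_0^tk\,\Phi h\,ds)\,Sy(t)(h)$. Differentiating and using \eqref{wick}, we find
\[
\frac{d}{dt}S\tilde Y(t)(h)=-S\big(\tilde f(t,\eta(t),\tilde Z(t))\big)(h)+S\tilde Z(t)(h)\,\Phi h(t).
\]
Integrate over $[t,T)$ and use that $\tilde Y(s)\to0$ in $L^2$ as $s\to T$. We conclude that $(Y^0+\tilde Y,Z^0+\tilde Z)$ is the required solution.
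\end{proof}

For $f(z)=|z|$ and $g=0$ we may take $c=1$, and the solution is explicit:
\[
Y(t)=a(1-t/T)^2\,\W(k_{[t]}),\qquad Z(t)=k(t)Y(t).
\]

\begin{remark}\rm
Affine generators must be excluded from Theorem \ref{convex}. Indeed, $t\mapsto t$ belongs to the Cameron--Martin space of $B^H$ \cite{NVV}. So for affine $f(z)$, the representation formula of \cite[Section 3]{BV} determines the first component of every square integrable adapted solution, and Proposition \ref{energy} then determines $Z$. Thus, for $H>1/2$, a convex Lipschitz generator $f(z)$ has the uniqueness property among adapted solutions exactly when it is affine. We do not know whether convexity can be omitted from this statement, or whether uniqueness can fail for $H<1/2$ with a scalar generator that does not depend on $\eta$.
\end{remark}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{cont}]
Write $F(s)=F(s,\eta(s))$. Then
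\[
u(t,x)=P_{V(T)-V(t)}g(x)+\int_t^TP_{V(s)-V(t)}F(s,\cdot)(x)\,ds .
\]
Let $p_r$ be the centered Gaussian density of variance $r$. For $0\le a<b$,
\[
\int_\R\frac{p_{b-a}(y-x)^2}{p_b(y)}dy=\frac{b}{\sqrt{b^2-a^2}}\exp\Big(\frac{x^2}{a+b}\Big).
\]
By \eqref{weights}, $1-V(t)/V(s)\ge c(1-t/s)$ for $t<s$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{point}
|P_{V(s)-V(t)}F(s,\cdot)(x)|\le C\|F(s)\|_2\,(1-t/s)^{-1/4}\exp\Big(\frac{(x-\eta(0))^2}{2V(s)}\Big).
\end{equation}
For almost every $s$, the function $P_{V(s)-V(t)}F(s,\cdot)(x)$ is continuous in $(t,x)\in[0,s)\times\R$. Likewise, the first term of $u$ is continuous on $[0,T)\times\R$. If $g$ is continuous, that term is continuous up to $t=T$, by the approximate identity property of the heat kernel.

On compact subsets of $(0,T]\times\R$, \eqref{point} shows that the range $t<s<t+\eps$ contributes $O(\eps^{1/4})$ to the integral. So the integral term is continuous on $(0,T]\times\R$. It remains to study $u(t,\eta(t))$ as $t\to0$.

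We have $\E|\eta(t)-\eta(s)|^2\le C|t-s|^{2H}$. By the inequalities of Dudley and Borell, the variables $2^{jH}\sup_{t\le2^{-j}}|\eta(t)-\eta(0)|$ have uniformly Gaussian tails. By the Borel--Cantelli lemma, almost surely,
\[
|\eta(t)-\eta(0)|^2\le CV(t)\log\log(1/t)\qquad\text{for all small }t .
\]
Take $x=\eta(t)$ in \eqref{point}. For $s\ge\sqrt t$, the right side is at most $C\|F(s)\|_2$ when $t$ is small. By dominated convergence, this part of the integral tends to $\int_0^T\E F(s)ds$. The range $t<s<\sqrt t$ contributes at most
\[
C(\log(1/t))^C\,\|F\|_{\V^{H_*}}\Big(\int_t^{\sqrt t}s^{1-2H_*}(1-t/s)^{-1/2}ds\Big)^{1/2}\le C(\log(1/t))^C\,t^{(1-H_*)/2},
\]
which tends to $0$. Hence $u(t,\eta(t))\to\E\xi+\int_0^T\E F(s)ds=Y(0)$ almost surely.
\end{proof}

\end{document}
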